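\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\df}{\mathbf{d}}
\newcommand{\zb}{\mathbb{Z}}
\newcommand{\qb}{\mathbb{Q}}

\title[A product formula with arbitrary contact orders]{A product formula for logarithmic Gromov--Witten invariants of toric surfaces with arbitrary contact orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a G\"ottsche type product formula for the logarithmic Gromov--Witten invariants with a Lambda class insertion of any projective toric surface, with arbitrary fixed and free contact orders along all boundary divisors. The only hypothesis is that every edge of the lattice polygon has length at least $\delta+3$, where $\delta$ is the cogenus. For the underlying refined counts, this bound is within one of the optimal bound for every $\delta$. The factors attached to edges and contacts are given by an explicit system of equations. As a consequence, the relative polynomiality that Ding and Ni proved for one edge of an $h$-transverse polygon holds for all edges of every lattice polygon simultaneously.
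\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

G\"ottsche conjectured that the numbers of $\delta$-nodal curves in sufficiently ample linear systems on smooth surfaces are universal polynomials with a multiplicative generating series \cite{Got}. This was proved by Tzeng and by Kool--Shende--Thomas \cite{Tz1,KST}. For toric surfaces, Mikhalkin's correspondence theorem \cite{Mi} gives a combinatorial approach. Fomin--Mikhalkin used it for the plane \cite{FM}, and Ardila--Block for $h$-transverse polygons \cite{AB}. For these polygons Liu--Osserman found a product formula with correction factors for the singular points \cite{LO}. Refined versions were studied in \cite{GS,BG,GK}. By a theorem of Bousseau, the refined counts are generating series of logarithmic Gromov--Witten invariants with a Lambda class insertion \cite{Bou}.

A logarithmic invariant also depends on contact orders along the boundary. Block showed that plane curves with tangency conditions along one line are counted by relative node polynomials \cite{Bl}, and Block--G\"ottsche refined this result \cite{BG}. Ding and Ni proved the corresponding statement for the logarithmic invariants of $h$-transverse polygons \cite[Theorem 1.1]{DN}. They allow tangency along the bottom edge only, require at least $\delta$ free contacts there, and assume that the polygon is large and spread out.

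In this paper we treat every lattice polygon and every choice of contact data along the whole toric boundary.

\subsection*{Main results}

Let $\Delta$ be a two-dimensional lattice polygon with $I(\Delta)$ interior lattice points. An edge $e$ has lattice length $d_e$, and its toric divisor has self-intersection $D_e^2\in\qb$. \emph{Contact data} $(\eta,\mu)$ consist of two partitions for each edge, with $|\eta_e|+|\mu_e|=d_e$. They record the orders of the fixed and of the free contacts. We write $l(\mu_e)$ for the number of parts and $m_w(\mu_e)$ for the multiplicity of $w$, and we put $|\aut\mu|=\prod_{e,w}m_w(\mu_e)!$. A product over $w\in\mu$ runs over all parts on all edges.

Let $N^{\Delta,\delta}(\eta,\mu;q)$ be the refined tropical count of genus $I(\Delta)-\delta$ with these contacts. Let $N^{\Delta,\delta}_m(\eta,\mu)$ be the connected logarithmic invariant of genus $I(\Delta)-\delta+m$ with the insertion $(-1)^m\lambda_m$. Both are recalled in Section~\ref{sec:counts}.

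Put $[w]=(q^{w/2}-q^{-w/2})/(q^{1/2}-q^{-1/2})$, and let $\Bbbk$ be the $\qb$-algebra generated by all $[w]^{\pm1}$, $w\geq1$. The substitution $q=e^{iu}$ embeds $\Bbbk$ in $\qb[[u^2]]$. Let $v=(v_1,v_2,\ldots)$ be variables. A power series is \emph{admissible} if it is a series in $t,tv_1,t^2v_2,\ldots$. When there are several sets of variables, we require this for each set separately.

Define $x=t+O(t^2)$, $z_0=1$ and $z_i=t^i+O(t^{i+1})$ by
\begin{equation}\label{eq:system}
\sum_{w\geq1}\frac{[w]^2x^w}{(1-x^w)^2}=t,\qquad
\sum_{w\geq1}\Bigl(tv_w+[w]^2\sum_{0\leq i<j}z_i^{-w}\Bigr)\sum_{i\geq j}z_i^w=t\quad(j\geq1).
\end{equation}
These equations can be solved uniquely, order by order in $t$. The first sum is the series $\widetilde{DG}_2$ of \cite{GS}. Set
$$
F_w=\sum_{i\geq0}z_i^w,\qquad S=\sum_{w\geq1}v_wF_w,\qquad
G=\prod_{j\geq1}\frac{xz_{j-1}}{z_j},\qquad
H=\prod_{j\geq1}\Bigl(\frac{z_j}{xz_{j-1}}\Bigr)^j.
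$$
We take one set of variables $v_e$ for each edge and write $v^\mu=\prod_e\prod_{w\in\mu_e}v_{e,w}$.

\begin{theorem}\label{thm:main}
There are a series $B\in1+t\Bbbk[[t]]$ and, for each two-dimensional lattice cone $\sigma$ up to $SL_2(\zb)$, admissible series $C_\sigma(v,v')$ and $L_\sigma(v,v')$ with constant term $1$, such that the following holds. Put
$$
\Phi=B\Bigl(\frac tx\Bigr)^{I(\Delta)}
\prod_e\Bigl(G(v_e)^{d_e}H(v_e)^{D_e^2}\prod_{w\in\eta_e}F_w(v_e)\Bigr)
\left(\frac{\prod_\sigma C_\sigma}{\prod_e\bigl(1-S(v_e)\bigr)}-\prod_\sigma L_\sigma\right).
$$
Here $\sigma$ runs over the vertices of $\Delta$, and $C_\sigma,L_\sigma$ are evaluated at the variables of the two adjacent edges in counterclockwise order. If $d_e\geq\delta+3$ for all $e$, then for all contact data
\begin{equation}\label{eq:main}
N^{\Delta,\delta}(\eta,\mu;q)=\prod_{w\in\mu}[w]\cdot[t^\delta v^\mu]\,\Phi .
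\end{equation}
\end{theorem}

By admissibility, the term $\prod_\sigma L_\sigma$ contributes only if $|\mu_e|\leq\delta$ for every edge. It cannot be omitted, since the count is zero when all contacts are fixed.

\begin{theorem}\label{thm:gw}
Let $s(u)=2\sin(u/2)/u$. If $d_e\geq\delta+3$ for all $e$, then
\begin{equation}\label{eq:gw}
\sum_{m\geq0}N_m^{\Delta,\delta}(\eta,\mu)u^{2m}
=s(u)^{2I(\Delta)-2\delta-2}\prod_{w\in\mu}w\prod_{w\in\eta\cup\mu}s(wu)\cdot[t^\delta v^\mu]\,\Phi\big|_{q=e^{iu}}.
\end{equation}
Fix the normal fan, $\delta$, $m$ and the numbers $\min(l(\mu_e),\delta+1)$, and put $l_e^*=\max(l(\mu_e)-\delta,0)$. In the same range,
$$
N_m^{\Delta,\delta}(\eta,\mu)=\frac{\prod_el_e^*!}{|\aut\mu|}\prod_{w\in\mu}w\cdot\mathcal R .
$$
Here $\mathcal R$ is a polynomial over $\qb$ in $I(\Delta)$, the $d_e$, the $l(\mu_e)$, the $m_w(\eta_e)$ and $m_w(\mu_e)$ with $w\leq\delta$, and the sums $\sum_{w\in\eta\cup\mu}w^{2i}$ with $1\leq i\leq m$. If some contact is free, its leading term in $I(\Delta)$ is
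$$
\frac{(-1)^m6^\delta}{12^m\,m!\,\delta!}\prod_e\frac{l(\mu_e)!}{l_e^*!}\cdot I(\Delta)^{\delta+m}.
$$
\end{theorem}

In two cases the variables $v_e$ disappear. The first includes maximal tangency along every boundary divisor.

\begin{corollary}\label{cor:max}
Let $d_e\geq\delta+3$ for all $e$, and suppose that some contact is free. If all free contact orders exceed $\delta$, or if exactly one contact is free, then
$$
[t^\delta v^\mu]\Phi=\frac{\prod_el(\mu_e)!}{|\aut\mu|}\,[t^\delta]\,
B\Bigl(\frac tx\Bigr)^{I(\Delta)}G(0)^{\sum d_e}H(0)^{\sum D_e^2}\prod_{w\in\eta\cup\mu}F_w(0)\prod_\sigma L_\sigma(0,0).
$$
\end{corollary}

\begin{proposition}\label{prop:sharp}
In Theorem~\ref{thm:main}, the bound $\delta+3$ cannot be replaced by $\delta+2$ for $\delta=0$, and it cannot be replaced by $\delta+1$ for any $\delta$.
\end{proposition}

The proof sends the conditions to infinity one at a time, which removes the boundary lattice points of $\Delta$. On the polygon that remains, a contact of order $w$ costs a factor $t^{w-1}$. We prove a product formula for this weighted problem first, and then restore the boundary.

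\subsection*{Relation with previous results}

For a fixed fan, Theorem~\ref{thm:gw} removes four restrictions from \cite[Theorem 1.1]{DN}: $h$-transversality, the spacing of the corners, the condition $l(\mu)\geq\delta$, and the limitation of tangency to one edge. Theorem~\ref{thm:main} also determines the multiplicative structure of the polynomials. The range in \cite{DN} allows some edges of length $\delta$, $\delta+1$ or $\delta+2$, which ours does not. We describe the dependence on the fan by vertex factors, as in \cite{LO} and in the conjecture of \cite[Section 5]{GK}. We do not extend the polynomiality in the slopes proved in \cite{AB,DN}.

Tzeng proved multiplicativity for unrefined counts with tangency along a smooth divisor in a smooth variety \cite{Tz2}. The ampleness required there grows with the tangency conditions, which excludes maximal tangency. Our bound does not depend on the contact orders. Our divisor has corners, and the contacts on adjacent components interact there. The piecewise polynomiality of Hahn--Reda \cite{HR} concerns fixed genus rather than fixed cogenus. We do not treat non-toric pairs, and we do not know whether the bound $\delta+2$ suffices for large $\delta$.

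Sending a point to infinity is the tropical form, due to Gathmann--Markwig \cite{GM}, of the method of Caporaso--Harris \cite{CH}. Blomme obtained a recursion for rational curves of any degree by sending fixed ends to infinity \cite{Blo}. Lemma~\ref{lem:moves} combines these two ideas. The term broken line is borrowed from \cite{Gr}.

\subsection*{Organization of the paper}

Section~\ref{sec:two} recalls the counts and establishes the recursions. Section~\ref{sec:three} proves the product formula for the weighted problem. Section~\ref{sec:four} constructs the vertex series and proves the results above.

\section{Refined tropical counts, the correspondence theorem and broken lines}\label{sec:two}

\subsection{Refined counts and logarithmic invariants}\label{sec:counts}

A \emph{degree} $\df$ is a finite list of nonzero vectors in $\zb^2$ with sum zero. Its members are called \emph{ends}, and each is declared fixed or free. The weight $w(a)$ of an end is its divisibility. The Newton polygon $Q$ of $\df$ may be a segment or a point. The ends of a given direction divide the side of $Q$ with that outer normal into segments, whose lengths are their weights.

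Choose $n$ generic points, and a generic line for each fixed end. Consider the possibly disconnected tropical curves with labelled ends that have degree $\df$, have genus $n+1-\#\{\text{free ends}\}$, and meet these conditions. We use their standard description \cite[Section 4]{Mi}, \cite{GM}. They are exactly the trivalent immersed curves meeting the conditions for which
\begin{equation}\label{eq:tree}
\text{each component of the complement of the marked points is a tree with one free end.}
\end{equation}
Moreover, two ends with the same direction lie on different lines. Put
$$
\langle\df\rangle_n=\prod_{a\in\df}[w(a)]^{-1}\sum_{\text{curves}}\ \prod_{\text{vertices}}[\text{multiplicity}].
$$
This does not depend on the conditions \cite{IM}, \cite[Theorems 5 and 6]{Bou}. The empty degree has $\langle\varnothing\rangle_0=1$.

Plane tropical curves whose dual subdivision has a given set of $\ell$ vertices depend on at most $\ell-1$ parameters. Hence a curve meeting generic conditions satisfies
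\begin{equation}\label{eq:dim}
n+\#\{\text{fixed ends}\}\leq\#\{\text{vertices of the dual subdivision}\}-1 .
\end{equation}

Let $\df$ be the degree given by $(\Delta,\eta,\mu)$, and let $n=I(\Delta)-\delta-1+\sum_el(\mu_e)$. As in \cite{BG,DN}, set
$$
N^{\Delta,\delta}(\eta,\mu;q)=\frac{\prod_{w\in\mu}[w]}{|\aut\mu|}\,\langle\df\rangle_n .
$$
To define $N_m^{\Delta,\delta}(\eta,\mu)$, take the virtual class of connected stable logarithmic maps of genus $I(\Delta)-\delta+m$ to the toric surface with these contact orders. Integrate $(-1)^m\lambda_m$, $n$ point classes, and a point class of $D_e$ at each fixed contact. Then divide by $|\aut\mu|$.

\begin{theorem}[{\cite[Theorems 5 and 6]{Bou}}]\label{thm:bousseau}
Let $g=I(\Delta)-\delta\geq0$ and $n\geq0$. Let $\ell$ be the number of contacts, and let $N_c$ be the contribution of the connected curves to $N^{\Delta,\delta}(\eta,\mu;q)$. For $q=e^{iu}$,
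$$
\sum_{m\geq0}N_m^{\Delta,\delta}(\eta,\mu)u^{2m}=\prod_{w\in\eta}\frac{[w]}{w}\cdot N_c\cdot s(u)^{2g-2+\ell}.
$$
\end{theorem}

\begin{lemma}\label{lem:connected}
If all edges of $\Delta$ have length at least $d$, then every disconnected curve has $\delta\geq d-1$.
\end{lemma}

\begin{proof}
Such a curve gives a nontrivial Minkowski sum $\Delta=\Delta_1+\Delta_2$ with $\delta\geq I(\Delta)-I(\Delta_1)-I(\Delta_2)+1$. Suppose that both summands are two-dimensional. By Pick's formula, the right-hand side is their mixed area $M$. Choose an edge of $\Delta_1$ and a nonparallel edge of $\Delta_2$, of lengths $a,b\geq1$. The faces of $\Delta_2$ and $\Delta_1$ with the same normals have lengths at least $d-a$ and $d-b$. If $a+b\geq d$, then $M\geq ab\geq d-1$. Otherwise $M\geq(d-a)(d-b)\geq d$.

If only $\Delta_1$ is a segment, counting points on lines parallel to it gives $I(\Delta)-I(\Delta_2)\geq d-1$. If both summands are segments, then $I(\Delta)\geq(d-1)^2$.
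\end{proof}

\subsection{Broken lines}

\begin{definition}
A \emph{broken line} for $\df$ has a starting end $a$, a different final end $a'$ which is free, and a \emph{range}. The range is an open interval of directions running counterclockwise from $a$ to $a'$, possibly longer than $2\pi$. It contains finitely many \emph{bends}. A bend is either a \emph{new end} $b\in\zb^2\setminus\{0\}$ or another end $b$ of $\df$, which is fixed and is said to be \emph{absorbed}. It sits at a point of the range with the direction of $b$.

The vector $p$ of the line starts as $-a$. It changes by $+b$ at a new end and by $-b$ at an absorbed end. We require that it finishes as $a'$, and that $\det(\theta,p)>0$ at every direction $\theta$ of the range.

A \emph{loop} is defined in the same way, but its range is a connected finite cover of the circle and it has no starting or final end. It may absorb one free end. It is of the \emph{first kind} if it does, and of the \emph{second kind} otherwise.
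\end{definition}

The \emph{coefficient} of a broken line is
$$
c=\frac1{|\aut|\,[w(a)][w(a')]}\prod_{b\text{ new}}[\det(b,p)]\,[w(b)]\prod_{b\text{ absorbed}}\frac{[\det(b,p)]}{[w(b)]},
$$
where $\aut$ permutes equal new ends at the same point of the range. For a loop we omit $[w(a)][w(a')]$. The \emph{remaining degree} $\df'$ is obtained by deleting the starting, final and absorbed ends and adding the new ends as free ends.

The line \emph{crosses} the directions in its range. Let $\omega(\theta)$ be the sum of $\det(\theta,p)$ over the points of the range above $\theta$. Comparing changes of slope shows that the polygon $Q'$ of $\df'$ can be placed so that its support function is that of $Q$ minus $\omega$. We always place it in this way. Thus $Q'\subset Q$, and the faces of $Q$ in the crossed directions are disjoint from $Q'$. In any other direction, the face of $Q'$ is that of $Q$ with the segments of $a$ and $a'$ removed from its extremities.

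We shall use the following fact.
\begin{equation}\label{eq:pi}
\parbox{0.85\textwidth}{The range contains no closed interval of length $\pi$ in whose interior every net change of $p$ is a nonnegative multiple of the direction.}
\end{equation}
Indeed, if the interval began at $\theta$, then $\det(\theta,p)$ would be positive and nondecreasing on it. This contradicts $\det(-\theta,p)>0$ at its other endpoint.

\begin{lemma}\label{lem:moves}
\begin{enumerate}[(1)]
\item \textup{(Shift.)} For a fixed end $a$, we have $\langle\df\rangle_n=\sum c\,\langle\df'\rangle_n$, summed over the broken lines starting at $a$.
\item \textup{(Point move.)} For a direction $\theta$ and $n\geq1$,
$$
\langle\df\rangle_n=\sum_a\langle\df^a\rangle_{n-1}+\sum c\,\langle\df'\rangle_{n-1}+\sum E .
$$
In the first sum, $a$ is a free end of direction $\theta$, and $\df^a$ is obtained by declaring it fixed. The second sum is over broken lines starting at a free end and loops of the first kind, each with a chosen point of the range above $\theta$. The third sum is over loops of the second kind. Its term $E\in\Bbbk$ vanishes unless some curve of degree $\df'$ meets the remaining generic conditions.
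\end{enumerate}
If $\df$ has no fixed ends, there are no loops.
\end{lemma}

\begin{proof}
Orient each tree in \eqref{eq:tree} towards its free end. An oriented edge with weighted direction $p$ through a point $X$ has \emph{moment} $\det(X,p)$. At each vertex two edges flow in and one flows out, and both the vectors and the moments add. We move one condition by a distance $R\to\infty$. There are finitely many combinatorial types. Edges that are not downstream from this condition have bounded moments, and a vertex where two edges of bounded moment meet stays in a fixed disc.

(1) Give the incoming end $a$ the moment $R$. The edges downstream from it form a path to a free end $a'$, and they have moments $R+O(1)$. Hence the path stays at a distance of order $R$ from the origin and turns counterclockwise around it. An edge flowing into the path is asymptotically radial. It either is a fixed end arriving from outside or comes from the disc. The path therefore defines a broken line. Delete the path and the absorbed ends, and extend the edges coming from the disc to infinity. The result is a curve counted by $\langle\df'\rangle_n$.

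Conversely, given such a curve and a broken line, draw the path one edge at a time. The positions of the ends dictate the order of the bends with a common direction. All lengths are positive for large $R$, and \eqref{eq:tree} holds. The new vertices have multiplicities $\det(b,p)$, whatever that order is. Each curve arises $|\aut|$ times. This proves (1).

(2) Move a point by $R\theta$. If its edge is parallel to $\theta$, all moments are bounded. The point then lies on a free end, and these curves give the first sum. Otherwise two paths leave the point, with moments $\pm R'+O(1)$, where $R'$ is of order $R$. If they do not merge, they form a broken line, and we argue as in (1).

If the paths merge, they form a loop, and the edge leaving their common vertex has bounded moment. When this edge points outwards it is a free end. The loop is then of the first kind, and the same bijection applies. When it points inwards, the loop is of the second kind, and deleting the loop leaves a curve of degree $\df'$.

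The last assertion follows from \eqref{eq:pi}.
\end{proof}

\section{A product formula for weighted refined counts}\label{sec:three}

In this section we sum over the free contacts on each side, with the weights
$$
y_w=[w]^2+tv_w .
$$

\subsection{Frames and states}

A \emph{frame} is a convex polygon $P$ whose edges lie on lattice lines. Its vertices need not be lattice points. An edge $e$ has a primitive outer normal $\rho_e$ and a rational lattice length $d_e$. Its \emph{inner line} is the next parallel lattice line towards the interior.

For $k\geq0$, we call $P$ \emph{$k$-long} if all $d_e\geq k+3$. Moving $e$ to its inner line then gives a frame $P^e$ with the same normals, in which $e$ has length $d_e-D_e^2$. The neighbours of $e$ lose length at most one. The height of $P$ over $e$ is at least $k+3$, so convexity gives $d_e-D_e^2\geq k+2$. Therefore $P^e$ is $(k-1)$-long, and
\begin{equation}\label{eq:row}
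\text{each inner line contains at least $k+1$ interior lattice points of $P$.}
\end{equation}

Let $\df$ be a degree with $Q\subset P$. An end is \emph{outer} if it has the direction of some $\rho_e$ and $Q$ touches $e$. The \emph{division points} are the endpoints of the segments of the outer ends and the isolated points of $Q\cap\partial P$. Let $V$ be their number, and let $j$ be the number of interior lattice points of $P$ outside $Q$. Put
$$
Z_P(\df)=\sum_n\langle\df\rangle_n\,t^{I(P)+V-1-\#\{\text{outer fixed ends}\}-n}.
$$
When $Q=P$, the exponent is the cogenus.

\begin{lemma}\label{lem:estimate}
Let $P$ be $k$-long.
\begin{enumerate}[(1)]
\item $Z_P(\df)$ is divisible by $t^j$. If a side of $Q$ lies on an inner line and carries fixed ends $\eta$ and free ends $\mu$, then $Z_P(\df)$ is divisible by $t^{j+|\eta|+|\mu|-l(\mu)}$.
\item Suppose that $\df$ has a free end. Shift an outer fixed end, or apply a point move in a direction $\theta$. Assume that $\theta=\rho_e$ with $Q$ touching $e$, or that $\theta$ is irrational and selects a vertex of $Q$ on $\partial P$. Modulo $t^{k+1}$, Lemma~\ref{lem:moves} becomes an identity for $Z_P$ in which each broken line or loop acquires a factor $t^\epsilon$, where
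$$
\epsilon=V-V'-1-\nu'.
$$
Here $V'$ refers to $\df'$, and $\nu'$ counts the outer fixed ends in crossed directions, other than the starting end. Let $\nu$ count the outer free ends in crossed directions that remain in $\df'$. Then $\epsilon\geq\nu$, except that $\epsilon=\nu-1\geq0$ for a loop of the second kind when $Q=P$. The terms $E$ obey the bounds \textup{(1)} for $\df'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual subdivision has at most $V+I(P)-j$ vertices. Each end of weight $w$ on the given side lowers this bound by $w-1$. So (1), and its version for $E$, follow from \eqref{eq:dim}.

The value of $\epsilon$ follows from the definition of $Z_P$. The term $n=0$, to which a point move does not apply, has order at least $I(P)\geq k+1$.

Order the segments on each side so that those of $a$ and $a'$ are next to the range. Then every division point of $Q'$ is a division point of $Q$, and those on the crossed faces are lost. At least one is lost, by the choice of the move. The $\nu+\nu'$ crossed segments have at least $\nu+\nu'+1$ endpoints, unless there are none or they cover $\partial P$. They cover $\partial P$ only in the exceptional case.
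\end{proof}

A term is \emph{negligible} if it is divisible by $t^{k+1}$. By \eqref{eq:row}, a term is negligible if its polygon fails to reach some inner line. The remaining terms are organized into states.

\begin{definition}
A \emph{state} of $P$ has one side for each edge $e$. This side is \emph{outer}, lying on the line of $e$, or \emph{inner}, lying on its inner line. It may have length zero. Two consecutive lines bound an affine cone. In each cone the state has an \emph{arc} $\alpha$. This is a list of free ends, with directions strictly between the two normals, whose convex lattice path joins the two boundary rays.

Outer sides carry specified ends. Inner sides carry specified fixed ends, and the rest of their length is filled with free ends in all possible ways. The \emph{value} of the state is the sum of $Z_P$ over these fillings, where a filling $\mu_e$ has weight $\prod_{w\in\mu_e}y_{e,w}/|\aut\mu_e|$.
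\end{definition}

We have $j=\sum j(\alpha)$, where $j(\alpha)$ counts the lattice points of the cone that are cut off by $\alpha$ and do not lie on the line of an outer side. The \emph{maximal arc} $\alpha_0$ of a cone follows the convex hull of its lattice points and has primitive ends. We record the fixed ends of an inner side by a monomial in variables $f_1,f_2,\ldots$, and extend linearly.

A line that is not negligible crosses no normal of an inner side, and it has $\omega(\rho_e)=1$ at each normal that it crosses. The normals cut it into \emph{pieces}. The coefficient of a piece collects the factors of its starting or final end and of its bends strictly between the normals.

To \emph{peel} an outer side $e$ means to apply the point move in the direction $\rho_e$, and to repeat it for the terms $\df^a$ until none is left. For an outer side with ends $(\eta,\mu)$, we divide by $|\aut\mu|$ and express the result as a coefficient of $v^\mu$. The following rules then hold.
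\begin{enumerate}[(R1)]
\item Choosing a starting or final end of weight $w$ among the free ends of a side gives a factor $y_w$ for an inner side, and $v_w$ for an outer side.
\item Let a line cross the normal of an outer side, with a factor $t$ for each free end of this side. Summing over the bends in this direction turns the side into an inner side with the insertion $\prod_{w\in\eta}(1+f_w)$.
\item Peeling a side gives the further insertion $\bigl(1-\sum_wv_w(1+f_w)\bigr)^{-1}$.
\end{enumerate}
Rule (R1) counts the choices of an end. In (R2), a new end has coefficient $[w]^2$ and an old free end has coefficient $tv_w$, and these add up to $y_w$. A fixed end is either absorbed, with coefficient $1$, or kept. Rule (R3) is the geometric series for turning free ends into fixed ends.

\subsection{Locality at a corner}

For a degree without fixed ends, put $Z(\df)=\sum_n\langle\df\rangle_nt^{|Q\cap\zb^2|-1-n}$. By \eqref{eq:dim} this is a polynomial in $t$. If $Q$ is two-dimensional, it is divisible by $\prod_at^{w(a)-1}$. If in addition all ends are primitive, its constant term is $|\aut\df|$, since one curve passes through $|Q\cap\zb^2|-1$ generic points. When $Q$ lies in the interior of $P$, we have $Z_P=t^jZ$.

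Fix an affine cone bounded by lattice lines. A \emph{completion} consists of a lattice point on each boundary ray and a list of free ends that closes up the convex polygon on the side away from the apex. For an arc $\alpha$, let $Z(\alpha)$ be the sum of $Z$ over the fillings of the two sides on the rays, with weights $y$ and $y'$.

\begin{lemma}\label{lem:corner}
For each arc $\alpha$ there is an admissible series $\lambda(\alpha)$ in $v,v'$ with the following property. For every completion in which the two sides next to $\alpha$ have length at least $k$,
$$
Z(\alpha)\equiv\lambda(\alpha)Z(\alpha_0)\pmod{t^{k+1}}.
$$
\end{lemma}

\begin{proof}
Let $X_k,Y_k$ be the endpoints of $\alpha$. Let $X_{k-1},\ldots,X_0$ and $Y_{k-1},\ldots,Y_0$ be the next lattice points on the rays, moving away from the apex. An arc has \emph{level at least $i$} if its polygon contains $X_i$ and $Y_i$. Let $\beta_i$ be the chord $X_iY_i$ with primitive ends. We claim that every arc $\beta$ of level at least $i$ satisfies a relation
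\begin{equation}\label{eq:reduce}
Z(\beta)\equiv\gamma(\beta)Z(\beta_i)+\sum_{c=1}^{i}t^c\,\bigl(\text{combination of }Z(\beta')\text{ of level}\geq i-c\bigr)\pmod{t^{i+1}},
\end{equation}
with coefficients in $\Bbbk[y,y']$ that do not depend on the completion.

We use point moves in irrational directions between the two normals. A line that removes $c+1$ lattice points carries the factor $t^c$. By \eqref{eq:pi}, it removes points from each side starting at the extremity nearest to the apex. As long as $X_0$ and $Y_0$ survive, it crosses neither normal, so by (R1) its coefficient does not depend on the completion.

Suppose that the polygon has a vertex strictly beyond the chord, and take a direction that selects this vertex. A term with factor $t^c$ is divisible by $t^{i+1}$ or has level at least $i-c$. If $c=0$, it has fewer lattice points. By induction on the number of lattice points, we may therefore assume that $\beta$ is the chord itself, of length $d$, divided into $l<d$ ends.

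Now take a direction just before the normal of the chord. Each line removes what is left of the chord, or finishes at one of its ends. After at most $l$ moves, the $d$ points of the chord other than $Y_i$ are gone. A term with total factor $t^c$ thus has $c\geq1$, and it has lost at most $c-1$ further points. If $c\leq i$, its level is at least $i-c$. This proves \eqref{eq:reduce}.

Let $Z'$ come from a second completion that contains $X_0,Y_0$, is two-dimensional, and has primitive ends. Then $Z'(\alpha_0)$ is a unit. Put $\varepsilon(\beta)=Z(\beta)Z'(\alpha_0)-Z'(\beta)Z(\alpha_0)$. We show by induction on $i$ that $t^{i+1}$ divides $\varepsilon(\beta)$ when $\beta$ has level at least $i$. By \eqref{eq:reduce} and the induction hypothesis, $\varepsilon(\beta)\equiv\gamma(\beta)\varepsilon(\beta_i)$ modulo $t^{i+1}$. Relation \eqref{eq:reduce} for $Z'$ shows that $\gamma(\alpha_0)$ is a unit. Since $\varepsilon(\alpha_0)=0$, the induction step follows.

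Hence $Z'(\alpha)/Z'(\alpha_0)$ converges as the two sides become long, and its limit is the required $\lambda(\alpha)$. It is admissible because each $y_w$ or $y'_w$ in $Z'$ is accompanied by $t^{w-1}$.
\end{proof}

Suppose that $P$ is $k$-long and that a state has only inner sides, no fixed ends, and $j\leq k$. By \eqref{eq:row}, all its sides have length at least $k-j$. Lemma~\ref{lem:corner}, applied at each corner, gives
\begin{equation}\label{eq:arcs}
\text{value}\equiv(\text{value with maximal arcs})\cdot\prod_\alpha t^{j(\alpha)}\lambda(\alpha)\pmod{t^{k+1}}.
\end{equation}

\subsection{Removing a row}

Write $\zeta_j=z_j/(tz_{j-1})$. After division by $t$, the $j$th equation in \eqref{eq:system} expresses $\zeta_j-1$ by terms of positive order in $t$, in which $v_w$ is accompanied by $t^w$. So the system has a unique solution, and the $\zeta_j$ are admissible. Put $\zeta=\zeta_1$ and
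$$
(Tv)_w=\zeta^wt^{w-1}y_w .
$$
Uniqueness gives $z_i(Tv)=z_{i+1}(v)/z_1(v)$. Together with the equation $j=1$, this yields
\begin{equation}\label{eq:T}
F_w(v)-1=(t\zeta)^wF_w(Tv),\qquad S(Tv)=1 .
\end{equation}
If $v\equiv v'$ modulo $t^i$, then $Tv\equiv Tv'$ modulo $t^{i+1}$. Hence $T^iv$ converges to a fixed point $v^\natural$. At this point $z_i=z_1^i$ and $y_w=[w]^2/(1-z_1^w)$, so $z_1=x$. In particular, the products defining $G$ and $H$ converge.

Let $Z(P)$ be the value of the state with only inner sides, maximal arcs and no fixed ends, divided by the number of automorphisms of its arcs. For $k$-long $P$ it has constant term $1$. This remains true if its polygon is degenerate, since a segment cannot have both of its sides on inner lines.

\begin{lemma}\label{lem:row}
Let $P$ be $k$-long.
\begin{enumerate}[(1)]
\item In a state with only inner sides, each $f_w$ on a side $e$ may be replaced by $F_w(v_e)-1$, modulo $t^{k+1}$.
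\item Display only the variables $v$ of an edge $e$. Then
$$
Z(P;v)=\zeta^{I(P^e)-I(P)}\,\kappa\,\kappa'\,Z(P^e;Tv)+\mathcal E .
$$
Each of $\kappa,\kappa'$ is an admissible unit that depends only on the cone at one endpoint of $e$ and on the variables of its two sides. The error $\mathcal E$ is divisible by $t^k$, and it is independent of $v$ modulo $t^{k+1}$. It is divisible by $t^{k+1}$ if $P^e$ is also $k$-long.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, statement (1) follows from Lemma~\ref{lem:estimate}(1).

Regard the state as a sum of states of $P^e$ in which $e$ is outer, with ends $(\eta,\mu)$ of total weight $d$. Let $j_0$ be the number of interior lattice points of $P$ that lie on this line but not on the side. Then
$$
j_0+d+1=I(P)-I(P^e)\geq k+1,\qquad Z_P=t^{j_0+|\eta|+|\mu|-l(\mu)}Z_{P^e}.
$$
Peel $e$. Modulo $t^k$, only lines crossing no other normal contribute, and they have $\epsilon=\nu$. By the rules and by (1) for $P^e$, the value of such a state of $P^e$, divided by $|\aut\mu|$, is
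\begin{equation}\label{eq:peel}
[v^\mu]\,\frac{K(v)\prod_{w\in\eta}F_w(v)}{1-S(v)}+O(t^k).
\end{equation}
Here $K$ is the sum, over the two pieces of the line, of their coefficients times the value of the resulting state with no fixed end on $e$. It is a series in the $tv_w$, and it does not depend on $\eta$ or $\mu$.

We sum \eqref{eq:peel} over $\mu$ with the weights $\prod_{w\in\mu}t^{w-1}y_w$. This amounts to substituting $v_w\mapsto\xi^wt^{w-1}y_w$ and taking the coefficient of $\xi^{d-|\eta|}$. After the substitution, $K$ and $F_w$ are power series in $t\xi$, and $S/\xi$ is an invertible power series in $t\xi$. By \eqref{eq:T}, $S=1$ at $\xi=\zeta$. Hence $1-S=(\zeta-\xi)U(t\xi)$ for an invertible power series $U$. Every power series $\Psi$ satisfies
$$
[\xi^i]\,\frac{\Psi(t\xi)}{\zeta-\xi}\equiv\zeta^{-i-1}\Psi(t\zeta)\pmod{t^{i+1}}.
$$
Using \eqref{eq:T} again, we find that the value of the original state is congruent modulo $t^{k+1}$ to
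\begin{equation}\label{eq:residue}
t^{j_0}\zeta^{-d-1}\,\frac{K(Tv)}{U(t\zeta)}\prod_{w\in\eta}\bigl(F_w(v)-1\bigr)+t^{|\eta|}O(t^k).
\end{equation}
This also holds for $|\eta|>d$, when both expressions vanish modulo $t^{k+1}$. Comparing $\eta\neq\varnothing$ with $\eta=\varnothing$ proves (1), because $t$ divides $F_w-1$.

For (2), take maximal arcs and no fixed ends, so that $j_0=0$. By \eqref{eq:arcs}, $K$ is congruent modulo $t^k$ to $Z(P^e)$ times a product of two sums, one over the pieces at each endpoint of $e$. These sums are admissible. Indeed, a piece that uses an end of weight $w$ of a neighbouring side cuts off at least $w-1$ interior lattice points of $P^e$. We evaluate the sums at $Tv$ and divide one of them by $U(t\zeta)$ to obtain $\kappa$ and $\kappa'$.

The errors of order $t^k$ depend on $v$ only through $y$ and $Tv$, which are constant modulo $t$. If $P^e$ is $k$-long, they have order $t^{k+1}$. Applying the identity to a long frame shows that $\kappa$ and $\kappa'$ are units.
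\end{proof}

\subsection{The weighted product formula}

\begin{proposition}\label{prop:weighted}
There are $B\in1+t\Bbbk[[t]]$ and admissible series $\Lambda(\alpha)$ in $v,v'$ with the following property. The series $\Lambda(\alpha)$ is divisible by $t^{j(\alpha)}$, and it depends only on the arc and its cone up to $SL_2(\zb)\ltimes\zb^2$. If $P$ is $k$-long, then a state with only inner sides and with fixed ends $\eta_e$ has the value
$$
B\Bigl(\frac tx\Bigr)^{I(P)}\prod_e\Bigl(G(v_e)^{d_e}H(v_e)^{D_e^2}\prod_{w\in\eta_e}\bigl(F_w(v_e)-1\bigr)\Bigr)\prod_\alpha\Lambda(\alpha)\pmod{t^{k+1}}.
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:row}(1) and \eqref{eq:arcs}, it suffices to treat $Z(P)$. We work modulo $t^{k+1}$.

\emph{Step 1: all $v_e=v^\natural$, and $P$ is sufficiently long in terms of its fan.} Here $G=H=1$. Put $\overline Z(P)=(x/t)^{I(P)}Z(P)$. Two operations on $k$-long frames change $\overline Z$ by a local factor.
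\begin{enumerate}[(a)]
\item Moving an edge by one lattice step changes it by a factor that depends only on the two cones at this edge. This is Lemma~\ref{lem:row}(2).
\item Cutting off a vertex along new edges changes it by a factor that depends only on the cut. This follows from Lemma~\ref{lem:corner}, since the new sides and arcs form a linear combination of arcs in the old cone.
\end{enumerate}

For smooth fans all cones are equivalent, so the factor in (a) is a single series with constant term $1$. Translate a long smooth frame whose normals have nonzero sum, moving one edge at a time. This shows that a nonzero power of the factor is $1$, so the factor is $1$. Thus $\overline Z$ is constant on the sufficiently long frames with a given smooth fan. By (b), a toric blowup multiplies this constant by a universal series $c$. Any two smooth fans have a common refinement by blowups. Hence $\overline Z=Bc^{\#\text{vertices}}$ for a universal $B$.

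For a general fan, resolve each vertex by cuts with long new edges. The factor (b) does not depend on these lengths once they are large, because two choices give long frames with the same smooth fan. We obtain series $c_\sigma$, depending only on the affine cones, such that
$$
Y(P):=\overline Z(P)\Big/B\prod_\sigma c_\sigma
$$
equals $1$ for all sufficiently long frames with a given fan. These constructions are compatible as $k$ varies.

\emph{Step 2: all $v_e=v^\natural$, and $P$ is $k$-long.} The cones of $P$ occur in arbitrarily long frames with the same fan. So operation (a) preserves $Y$.

Suppose that the neighbours of $e$ meet beyond $e$, and delete $e$ by extending them. The new frame is $k$-long. By (b), the change in $Y$ depends only on these three lines. We may therefore compute it in a frame where all other edges are as long as we like. In that frame, moving $e$ inwards makes $e$ long as well and preserves $Y$. By Step 1, deleting $e$ preserves $Y$.

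Every convex polygon other than a triangle or a parallelogram has such an edge. Triangles and parallelograms become arbitrarily long when their edges are moved outwards. Hence $Y(P)=1$.

\emph{Step 3: general variables.} Fix $e$. Let $\Pi_i(v)$ be the factor of $Z(P^e;Tv)$ in Lemma~\ref{lem:row}(2), after the line of $e$ has been moved inwards $i$ times. The exponent of $\zeta^{-1}$ in $\Pi_i$ is $d_e-(i+1)D_e^2$ plus two terms that depend only on the cones. We use this expression to define $\Pi_i$ for all $i\geq0$. Then
$$
\Gamma(P;v):=\prod_{i\geq0}\frac{\Pi_i(T^iv)}{\Pi_i(v^\natural)}
$$
equals $G(v)^{d_e}H(v)^{D_e^2}$ times one admissible factor for each endpoint of $e$.

We claim that $\varepsilon(P;v)=Z(P;v)-\Gamma(P;v)Z(P;v^\natural)$ is divisible by $t^{k+1}$. This is clear for $k=0$. Let $k\geq1$. Since $\Gamma\equiv1$ modulo $t$, the errors in Lemma~\ref{lem:row}(2) cancel, and
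$$
\varepsilon(P;v)\equiv\Pi_0(v)\,\varepsilon(P^e;Tv)\pmod{t^{k+1}}.
$$
By induction, $\varepsilon(P^e;v)$ is divisible by $t^k$. It vanishes at $v^\natural$, and $Tv\equiv v^\natural$ modulo $t$. This proves the claim.

Now change the variables from $v^\natural$ to $v_e$, one edge at a time. The factor acquired by a vertex does not depend on which of its two edges is treated first. To see this, change only these two edges, in both orders. The formula follows.
\end{proof}

\section{The product formula and polynomiality for Gromov--Witten invariants}\label{sec:four}

\subsection{The vertex series}

Let $\sigma$ be a lattice cone with normals $\rho,\rho'$ in counterclockwise order, and with variables $v,v'$. All crossings of normals below have $\omega=1$. Define
$$
L_\sigma=\sum c\,\Lambda(\alpha).
$$
The sum is over the pieces that cross both $\rho$ and $\rho'$. The arc $\alpha$ consists of the new ends of the piece, and it lies in the cone bounded by the two inner lines. Similarly, define $K_\sigma^w=\sum c\,c'\Lambda(\alpha)$ as a sum over pairs of pieces.
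\begin{itemize}
\item The first piece crosses $\rho$ and finishes at an end $w\rho'$.
\item The second piece crosses $\rho'$. It starts at a new end of the first piece, or at an end $w'\rho$ with the extra factor $y_{w'}$.
\item The arc $\alpha$ consists of the new ends that remain.
\end{itemize}
These sums are finite modulo each power of $t$. Put
\begin{equation}\label{eq:C}
C_\sigma=\bigl(1-S(v')\bigr)L_\sigma+\sum_{w\geq1}v'_wK_\sigma^w .
\end{equation}

\begin{lemma}\label{lem:C}
The series $L_\sigma$ and $C_\sigma$ are admissible. They agree when $v=0$ and when $v'=0$.
\end{lemma}

\begin{proof}
The series $L_\sigma$ is admissible by Proposition~\ref{prop:weighted}. A second piece that starts at $w'\rho$ gives $j(\alpha)\geq w'-1$. So $C_\sigma$ is admissible in $v$, and it equals $L_\sigma$ at $v'=0$. Let $\overline C_\sigma$ be defined by the mirror construction. It suffices to show that $C_\sigma=\overline C_\sigma$.

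Take a large lattice polygon with vertex $\sigma$. Consider a state with maximal arcs in which exactly the two sides at $\sigma$ are outer. Give these sides arbitrary free ends $\mu,\mu'$, and fill each with one fixed end of large weight. Peel the first side, and then the second if it is still outer. The first line either crosses $\rho'$ or finishes on the second side, and $\epsilon=\nu$ throughout. By the rules and Proposition~\ref{prop:weighted}, the normalized value is, to any prescribed order in $t$,
$$
[v^\mu v'^{\mu'}]\,\frac{\Theta\,C_\sigma}{(1-S(v))(1-S(v'))}.
$$
Here $\Theta$ collects the factors of the edges and of the other vertices. Peeling in the opposite order gives the same expression with $\overline C_\sigma$.

The series $\Theta$ is admissible. Its constant term is nonzero, because the same computation applies when all ends on the two sides are free and primitive. As $\Bbbk$ is a domain, $C_\sigma=\overline C_\sigma$.
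\end{proof}

\subsection{Proof of the product formula}

We use the lattice polygon itself as the frame, and we take $k=\delta$.

\begin{proposition}\label{prop:large}
Fix the fan, $\delta$ and $\mu$. Formula \eqref{eq:main} holds if $\Delta$ is $\delta$-long and some fixed end has sufficiently large weight $W$.
\end{proposition}

\begin{proof}
Number the edges $e_1,\ldots,e_\ell=e_0$ counterclockwise, with the large end on $e_0$. Let $\rho_i$ be the normal of $e_i$, and let $\sigma_i$ be the vertex between $e_{i-1}$ and $e_i$. Shift the large end. Then, as long as outer sides remain, peel the first one among $e_1,\ldots,e_\ell$. We discard negligible terms throughout.

We first describe the arc at $\sigma_1$. Here bounded means bounded independently of $W$. Since $j\leq\delta$, the polygon contains a point of the inner line of $e_0$ at bounded distance from $\sigma_1$. While $e_0$ is outer, its side stops at distance $W+O(1)$ from $\sigma_1$. By convexity, the first edge of the arc would leave $\Delta$ if it rose to lattice distance two from $e_0$. So the arc begins with one primitive end
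$$
b=W\rho_0+O(1),\qquad\det(\rho_0,b)=1,
$$
which we call the \emph{long end}. Its other ends are bounded in size and number. When $e_0$ is inner, there is no long end. This has the following consequences.
\begin{enumerate}[(a)]
\item The shifted line first bends at the long end, so it never crosses $\rho_0$. Its start and this bend contribute $[W]^{-1}[W]=1$. It continues as an arbitrary piece with $\det(\rho_0,p)=1$, exactly as if it had crossed $\rho_0$.
\item A later line that starts at $b$ has a new long end $b'$, since otherwise $\omega(\rho_1)$ would be of order $W$. Hence it does not cross $\rho_0$. We have $b'=b-w\rho_0$ with $w>0$. This bend contributes $[w]$, and the line continues with $p=-w\rho_0$. No other later line has a new long end.
\item A later line that crosses $\rho_0$ must finish at the long end, with no bend in between. This last piece is unique and contributes $1$.
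\item A loop must absorb $b$ as its first bend after $\rho_0$. It then has $p=-w\rho_0$ with $w>0$, and the bend contributes $[w]$. So the loops supply exactly the terms in which the pieces in (b) and (c) would belong to one line.
\item A line may start at a free end $w\rho_0$ of $e_0$. It then removes one extra division point, so $\epsilon=\nu+1$, and its start contributes $tv_{e_0,w}/[w]$. In all other cases $\epsilon=\nu$.
\end{enumerate}

By (c) and (d), the sides become inner in the order $e_1,\ldots,e_\ell$. A line entering the sector of $\sigma_i$ has two options. It may cross $\rho_i$, and then it gives a piece of $L_{\sigma_i}$. Otherwise it finishes at a free end of $e_i$, and $e_i$ is peeled next. For $i\geq2$, the peeling line starts on the arc at $\sigma_i$ or on the inner side $e_{i-1}$, so we obtain the pairs of pieces in $K^w_{\sigma_i}$. For $i=1$ we obtain the same pairs by (a), (b), (d) and (e), because
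$$
[w]+\frac{tv_w}{[w]}=\frac{y_w}{[w]}.
$$
All combinations of the two options occur, with one exception. By (a), the shifted line cannot cross all the normals.

We evaluate the final states by Proposition~\ref{prop:weighted}, which replaces $1+f_w$ by $F_w$. The vertices and the peelings together contribute
$$
\prod_{i=1}^\ell\left(L_{\sigma_i}+\frac{\sum_wv_{e_i,w}K^w_{\sigma_i}}{1-S(v_{e_i})}\right)-\prod_{i=1}^\ell L_{\sigma_i}.
$$
By \eqref{eq:C}, this is the last factor of $\Phi$.
\end{proof}

\begin{proposition}\label{prop:dilate}
Let $\Delta$ be $\delta$-long, with arbitrary contact data. For $r\geq2$, give $r\Delta$ the same ends and one further fixed end of weight $(r-1)d_e$ on each edge. Then $Z_{r\Delta}$ modulo $t^{\delta+1}$ is a polynomial function of $r\geq1$.
\end{proposition}

\begin{proof}
We call the further ends \emph{fillers}. A state of $\Delta$ with $j\leq\delta$ defines a state of $r\Delta$ with the same arcs and specified ends, and with a filler on each outer side. The number $j$ does not depend on $r$. Conversely, arcs with $j\leq\delta$ leave inner sides of nonnegative length already for $r=1$, by \eqref{eq:row}. We prove the assertion for all these states, by induction on the value of $V$ for $r\geq2$. If all sides are inner, it follows from Proposition~\ref{prop:weighted}.

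Otherwise, shift an outer fixed end other than a filler, if there is one. If there is none, apply a point move in an irrational direction close to the normal of an outer side.

The pieces of the broken lines and their exponents $\epsilon\geq\nu$ are the same for all $r$. A line that crosses the normal of an outer side must absorb its filler, since otherwise it is negligible by Lemma~\ref{lem:estimate}(1). This absorption has coefficient $1$. By (R1) and (R2), the broken lines therefore give a combination of coefficients of states with smaller $V$, and this combination does not depend on $r$.

It remains to show that loops are negligible. This is clear if some side is inner. Otherwise the only fixed ends are the fillers, so there are no loops for $r=1$. Suppose that a loop is not negligible for some $r\geq2$. It leaves a side of length at least $(r-1)d_e+\delta-j$ on the inner line of $e$. Let $s_e$ be the total weight of the old free ends on this side.

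In the exceptional case of Lemma~\ref{lem:estimate}(2), we have $s_e=d_e$, and the order of the term is at least $d_e-1>\delta$. So we are not in that case, and the lemma gives $j+s_e\leq\delta$. Hence the new ends in the direction $\rho_e$ weigh at least as much as the filler. Every net change of $p$, except at one absorbed free end, is thus a nonnegative multiple of the direction. This contradicts \eqref{eq:pi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider both sides of \eqref{eq:main} for the data on $r\Delta$ in Proposition~\ref{prop:dilate}. The left-hand side is a polynomial in $r\geq1$. So is the right-hand side, since $F_w\equiv1$ modulo $t^{\delta+1}$ for the weight $w$ of a filler. They agree for large $r$ by Proposition~\ref{prop:large}, and hence for $r=1$.

By Lemma~\ref{lem:C}, the series $C_\sigma$ and $L_\sigma$ have the same constant term. The case $\delta=0$ with simple free contacts shows that these constants have product $1$ over the vertices of any polygon. We may therefore divide by them.
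\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
Modulo $t^{\delta+1}$, a variable $v_{e,w}$ with $w>\delta$ occurs in $\Phi$ only as a summand of $S(v_e)$. This gives the first case. By Lemma~\ref{lem:C}, $C_\sigma-L_\sigma$ has no terms of degree zero or one in the variables $v,v'$. This gives the second case.
\end{proof}

\subsection{Polynomiality for logarithmic invariants}

\begin{proof}[Proof of Theorem~\ref{thm:gw}]
We have $I(\Delta)>\delta$ by \eqref{eq:row}, and all curves are connected by Lemma~\ref{lem:connected}. Since $[w]s(u)=w\,s(wu)$, formula \eqref{eq:gw} follows from Theorems~\ref{thm:main} and~\ref{thm:bousseau}.

Write $1-S=(1-\sum_wv_w)-\sum_wv_w(F_w-1)$. The last sum is admissible. So $[t^\delta]\Phi$ is a finite combination of products over the edges of expressions
$$
v^\tau\Bigl(1-\sum_wv_w\Bigr)^{-h-1},\qquad|\tau|\leq\delta,\quad-1\leq h\leq l(\tau),
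$$
where $\tau$ is a partition. The coefficients are polynomials in $I(\Delta)$, the $d_e$, and the $m_w(\eta_e)$ with $w\leq\delta$.

Let $l=l(\mu_e)$. The coefficient of $v^{\mu_e}$ in such an expression vanishes if $l<l(\tau)$. Otherwise, for $h\geq0$, it equals
$$
\frac1{|\aut\mu_e|}\cdot\frac{(l-l(\tau)+h)!}{h!}\prod_{w\leq\delta}m_w(\tau)!\binom{m_w(\mu_e)}{m_w(\tau)}.
$$
For $h=-1$, the middle factor is replaced by $1$ if $l=l(\tau)$, and by $0$ otherwise. If $l\leq\delta$ is fixed, the middle factor is a constant. If $l>\delta$, it is $(l-\delta)!$ times a polynomial in $l$.

The logarithm of $\prod_ws(wu)$ is linear in the even power sums of the contact orders. Extracting $u^{2m}$ from \eqref{eq:gw} now gives $\mathcal R$. Its leading term follows from $t/x=1+(q+4+q^{-1})t+O(t^2)$ and $s(u)^2=1-u^2/12+O(u^4)$.
\end{proof}

\subsection{The length condition}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
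Let $\Delta$ be the standard triangle of size $d$. For $d=2$, $\delta=0$ and three free contacts of order two, the count is $[4]$, whereas \eqref{eq:main} gives $[2]^3$.

Let $\delta\geq1$ and $d>\delta$. Put one free contact of order $d$ on each of two edges. On the third edge $e$, compare the data
$$
(\eta_e,\mu_e)=\bigl((d-\delta),(\delta)\bigr)\qquad\text{and}\qquad(\eta_e,\mu_e)=\bigl((d-\delta,\delta),\varnothing\bigr).
$$
Apply the point move in the direction $\rho_e$ to the first degree. The term $\df^a$ is the second degree. By \eqref{eq:pi}, there are no loops, and every broken line joins the two ends of weight $d$. Its polygon $Q'$ therefore meets $\partial\Delta$ only at the vertex opposite to $e$. The side of $Q'$ with normal $\rho_e$ has length at least $\delta$, which forces $\delta\leq d-3$. So the two counts $\langle\df\rangle_n$ of cogenus $\delta$ are equal for $d=\delta+1$ and for $d=\delta+2$.

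Now consider the difference of the two coefficients $[t^\delta v^\mu]\Phi$. By admissibility, it is the sum of the coefficients of $t^\delta v_{e,\delta}$ in $G(v_e)^d$, in $H(v_e)$ and in $\prod_\sigma C_\sigma$. By \eqref{eq:system}, this coefficient in $G$ is $1$. The difference is therefore $d$ plus a constant, and it cannot vanish for both values of $d$. Hence \eqref{eq:main} fails for a triangle of size $\delta+1$ or $\delta+2$.
\end{proof}

\end{document}
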